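\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The range of the Hardy and Bergman numbers]{On the range of the Hardy and Bergman numbers of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, whenever $0\le p\le q\le+\infty$, some planar domain has Hardy number $p$ and Bergman number $q$. For every weight $\alpha\ge3$, we also determine the joint range of these two numbers and the weighted Bergman number $b_\alpha$. The main step is the sharp inequality $b_\alpha(D)\ge(\alpha+\frac32)\,b(D)$, which holds for all domains if $\alpha\ge3$ and fails for $\alpha$ near $-1$. We derive it from an estimate for Eisenstein series, obtained by straightening flow lines to the edges of an ideal triangulation.
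\end{abstract}
\maketitle

\section{Introduction}

The set of values of a holomorphic function in the unit disk $\D$ restricts its growth. The Hardy and Bergman numbers of a domain measure this restriction on two different scales of spaces. This paper describes how far apart the two measurements can be.

\medskip

Let $p>0$ and $\alpha>-1$. A holomorphic function $f$ on $\D$ belongs to the Hardy space $H^p$, respectively to the weighted Bergman space $A^p_\alpha$, if
\[
\sup_{r<1}\int_0^{2\pi}|f(re^{i\vartheta})|^p\,d\vartheta<\infty,\quad\text{respectively}\quad\int_\D|f(z)|^p(1-|z|)^\alpha\,dA(z)<\infty.
\]
With the convention $\sup\emptyset=0$, put
\[
h(f)=\sup\{p:f\in H^p\},\quad b_\alpha(f)=\sup\{p:f\in A^p_\alpha\},\quad b(f)=\sup_{\alpha>-1}\frac{b_\alpha(f)}{\alpha+2}.
\]
For a domain $D\subset\C$, the infima of these quantities over all holomorphic $f:\D\to D$ are the Hardy number $h(D)$, the weighted Bergman number $b_\alpha(D)$, and the Bergman number $b(D)$. They go back to Hansen \cite{Hans}, Betsakos and Cruz-Zamorano \cite{BZ}, and Karafyllia \cite{Krf}, respectively. They are invariant under affine maps and satisfy (see \cite[Section 2]{BZ})
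\begin{equation}\label{known}
h(D)\le\frac{b_\alpha(D)}{\alpha+2}\le b(D).
\end{equation}

Karafyllia and Karamanlis \cite{KK} showed that $h(D)=b(D)$ for simply connected $D$. Betsakos and Cruz-Zamorano \cite{BZ} found domains with any prescribed finite Hardy number and $b(D)=\infty$, and asked whether $h(D)<b(D)<\infty$ can occur. Contreras, Cruz-Zamorano, and Rodr\'iguez-Piazza \cite{CZRP} expressed $b(D)$ through the hyperbolic metric, and produced domains with $h(D)=0$ and any Bergman number in $(0,1/2)$. Betsakos and Karamanlis \cite{BK} computed the Bergman numbers of other domains with $h(D)=0$, obtaining all values in $[1/2,\infty)$. Their main theorem gives a domain with $0<h(D)<b(D)<\infty$; its Hardy number is small and its Bergman number is not identified. We show that every pair allowed by \eqref{known} occurs.

\begin{theorem}\label{T1}
Let $p,q\in[0,+\infty]$. There is a domain $D$ with $h(D)=p$ and $b(D)=q$ if and only if $p\le q$. It can be chosen regular for the Dirichlet problem.
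\end{theorem}

This follows from a construction which controls all the numbers $b_\alpha(D)$ at once. Here $\inf\emptyset=+\infty$.

\begin{theorem}\label{T2}
Let $0\le p<\infty$, and let $\mathcal L\subset(0,\infty)\times[0,\frac12]$ be a set such that $p\le\kappa(1-\theta)$ for all $(\kappa,\theta)\in\mathcal L$. There is a domain $D$, regular for the Dirichlet problem, such that for all $\alpha>-1$,
\[
h(D)=p,\qquad b_\alpha(D)=\inf_{(\kappa,\theta)\in\mathcal L}\kappa(\alpha+2-\theta),\qquad b(D)=\inf_{(\kappa,\theta)\in\mathcal L}\kappa.
\]
\end{theorem}

Both theorems are proved in Section 3. We remove circles with gaps at rapidly increasing radii, an idea from \cite[Theorem 5.2]{CZKR} that is also used in \cite{BK}. The use of short arcs to raise the Bergman number comes from \cite[Theorem 1.2]{BZ}. By varying both the number and the width of the gaps, we obtain exact exponents.

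\medskip

The middle term of \eqref{known} is much less free than the outer ones. For $\alpha\ge3$, Theorem \ref{T2} exhibits all of its possible values.

\begin{theorem}\label{T3}
Let $\alpha\ge3$ and $p,q,\beta\in[0,+\infty]$. There is a domain $D$ with $h(D)=p$, $b(D)=q$, and $b_\alpha(D)=\beta$ if and only if
\begin{equation}\label{range}
\max\Bigl\{p+(\alpha+1)q,\ \Bigl(\alpha+\frac32\Bigr)q\Bigr\}\le\beta\le(\alpha+2)q.
\end{equation}
Condition \eqref{range} is sufficient for every $\alpha>-1$.
\end{theorem}

The necessity comes from the following inequalities, of which the first is elementary.

\begin{theorem}\label{T4}
Every domain $D\subset\C$ satisfies:\\
{\rm(a)} $b_\alpha(D)\ge h(D)+(\alpha+1)\,b(D)$ for $\alpha>-1$;\\
{\rm(b)} $b_\alpha(D)\ge\sqrt{(\alpha+1)(\alpha+2)}\;b(D)$ for $\alpha>-1$;\\
{\rm(c)} $b_\alpha(D)\ge(\alpha+\frac32)\,b(D)$ for $\alpha\ge3$.
\end{theorem}

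Theorems \ref{T3} and \ref{T4} are proved in Section 4. By (a), condition \eqref{range} is necessary for every $\alpha>-1$ when $2p\ge q$. In Section 5 we show that (c) is false for $\alpha$ near $-1$, where (b) has the correct order. We do not know the least $\alpha$ for which (c) holds. For the unweighted spaces, our results place the best constant in $b_0(D)\ge c\,b(D)$ between $\sqrt2$ and $3/2$.

\section{Preliminaries}

For a hyperbolic domain $D$, we write $\lambda_D$ for the density of the hyperbolic metric of curvature $-1$, $\rho_D$ for the hyperbolic distance, $\Delta_D=\lambda_D^{-2}(\partial_x^2+\partial_y^2)$ for the hyperbolic Laplacian, and $f_D:\D\to D$ for a universal covering map. We freely use the Schwarz--Pick lemma, domain monotonicity, the bound $\lambda_D\le2/\dist(\cdot,\partial D)$, and
\[
\log\frac1{1-|z|}\le\rho_\D(0,z)\le\log\frac2{1-|z|};
\]
see \cite{BM}. The letters $c,C$ denote positive constants which may change from line to line.

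Harnack's inequality says that a positive harmonic function $U$ on $D$ satisfies
\begin{equation}\label{harnack}
U(w)\le e^{\rho_D(w,w')}\,U(w').
\end{equation}
If $a\in D$ and $f_D(0)=w\ne a$, then $f_D$ omits $a$ on the disk of radius $\tanh(\rho_D(a,w)/2)$ about $0$. Hence
\begin{equation}\label{puncture}
\lambda_{D\setminus\{a\}}(w)\le\lambda_D(w)\coth\bigl(\rho_D(a,w)/2\bigr).
\end{equation}

\begin{cited}\label{A}
Let $D$ be a hyperbolic domain.\\
{\rm(a)} \cite[Lemma 2.13]{BZ} $h(D)=h(f_D)$, $b_\alpha(D)=b_\alpha(f_D)$, and $b(D)=b(f_D)$.\\
{\rm(b)} \cite[Theorem 1.2]{CZRP} If $D$ is unbounded and $0\in D$, then
\[
b(D)=\liminf_{R\to\infty}\frac{\rho_D(0,\{w\in D:|w|=R\})}{\log R}.
\]
\end{cited}

By (b), if $0<q<b(D)$ and $w_0\in D$, then every holomorphic $f:\D\to D$ with $f(0)=w_0$ satisfies
\begin{equation}\label{growth}
|f(z)|\le C(D,q,w_0)\,(1-|z|)^{-1/q}.
\end{equation}

We need a classical estimate for the twice punctured plane; see \cite{BP}.

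\begin{cited}\label{B}
There is an absolute constant $c_0>0$ such that
\[
\lambda_{\C\setminus\{0,1\}}(w)\ge\frac{c_0}{|w|\,(1+|\log|w||)}.
\]
\end{cited}

In particular, this density is at least $c_0$ for $0<|w|<1$. Also, if $g:\D\to\C\setminus\{0,1\}$ is holomorphic, then
\begin{equation}\label{schottky}
1+\log^+|g(z)|\le e^{\rho_\D(z,z')/c_0}\bigl(1+\log^+|g(z')|\bigr).
\end{equation}

Now let $X$ be a sphere with finitely many, and at least three, punctures. On $X$, gradients, lengths, areas, and the Laplacian $\Delta$ are hyperbolic. Each puncture $a$ has a cusp neighborhood $H_a$ isometric to $\{x+iy:y>1\}$ modulo $x\mapsto x+1$, and these neighborhoods have disjoint closures. Any family of pairwise disjoint simple geodesics running between punctures is finite and extends to the edge set of an ideal triangulation of $X$; see \cite{Pen}.

For $s>1$, the Eisenstein series $E_a$ is the sum of the functions $y^s$ associated with all the lifts of $H_a$ to the universal cover. It has the following properties; see \cite[Chapter 3]{Iw}.

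\begin{cited}\label{C}
The function $E_a$ is smooth and positive on $X$, and $\Delta E_a=s(s-1)E_a$. In the cusp $H_{a'}$,
\[
E_a=\delta_{aa'}\,y^s+\varphi_{aa'}\,y^{1-s}+\varepsilon(x,y),
\]
where $\varphi_{aa'}=\varphi_{a'a}>0$. The remainder $\varepsilon$ has mean zero in $x$, and it decays exponentially as $y\to\infty$, together with its derivatives.
\end{cited}

Since $|\nabla y^s|=sy^s$, the definition also gives
\begin{equation}\label{grad}
|\nabla E_a|\le sE_a\ \text{ on }X,\qquad E_a\ge1\ \text{ on }H_a.
\end{equation}

\section{Proofs of Theorems \ref{T1}, \ref{T2}}

For $N\in\N$ and $0<\delta<\pi/N$, let
\[
K=K(N,\delta)=\{e^{i\vartheta}:|\vartheta-2\pi j/N|\ge\delta\text{ for all }j\in\Z\}.
\]
This is the unit circle with $N$ equally spaced gaps. Put $\Omega=\C\setminus K$. The Green function of $\Omega\cup\{\infty\}$ with pole at $\infty$ is
\[
V(w)=\frac12\log|w|+\frac1N\,G\Bigl(\frac{w^{N/2}+w^{-N/2}}{2\cos(N\delta/2)}\Bigr),
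\]
where $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ is the Green function of the complement of $[-1,1]$. Thus $V$ is continuous in $\C$, zero on $K$, and positive and harmonic in $\Omega$. The number
\[
\gamma:=V(0)=\frac1N\log\sec\frac{N\delta}2
\]
increases from $0$ to $\infty$ as $\delta$ runs over $(0,\pi/N)$. The Green function with pole at $0$ is $V(w)-\log|w|=V(1/\bar w)$. So $V\ge1$ for $|w|\ge e$, and Harnack's inequality in $\D$ gives
\begin{equation}\label{V1}
\frac\gamma3\le V(w)\le3\gamma\quad(|w|\le\tfrac12),\qquad V(w)-\log|w|\le3\gamma\quad(|w|\ge2).
\end{equation}
If $N\delta\le1$, then
\begin{equation}\label{V2}
\gamma\le N\delta^2,\qquad\max_{|w|=1}V(w)=\frac1N\int_0^{N\delta/2}\sec t\,dt\le\delta.
\end{equation}

\begin{lemma}\label{L1}
Let $T=\rho_\Omega(0,\{|w|\ge e\})$.\\
{\rm(a)} If $N\delta\le1$, then $T\ge2\log(1/\delta)$.\\
{\rm(b)} $T\to\infty$ as $N\to\infty$, uniformly in $\delta$.
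\end{lemma}

\begin{proof}
(a) A path in $\Omega$ from $0$ to a point $w$ with $|w|\ge e$ meets the unit circle at some $\zeta$. By \eqref{harnack} and \eqref{V2}, $\rho_\Omega(\zeta,w)\ge\log(1/\delta)$. Let $f=f_\Omega$ with $f(0)=0$. The function $V\circ f-\log|f|$ is positive and superharmonic, with a logarithmic pole at $0$. It is therefore at least $\log(1/|z|)\ge1-|z|$. So $f(z)=\zeta$ implies $1-|z|\le\delta$, and $\rho_\Omega(0,\zeta)\ge\log(1/\delta)$.

(b) Otherwise there are $N_k\to\infty$, $r<1$, and holomorphic functions $f_k$ on $\D$ which omit the roots of $w^{N_k}=-1$, vanish at $0$, and have modulus $1$ somewhere in $\{|z|\le r\}$. By Montel's theorem, a subsequence converges to a nonconstant function that takes a value of modulus $1$. By Rouch\'e's theorem, the corresponding images $f_k(\D)$ eventually contain a fixed disk centered on the unit circle. This is impossible.
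\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\mathcal L\ne\emptyset$, we say that the even indices $n$ are of \emph{Bergman type}. We attach to them pairs $(\kappa_n,\theta_n)$ that run through a countable dense subset of $\mathcal L$, each pair occurring infinitely often. All remaining indices are of \emph{Hardy type}.

We choose radii $R_n$ and sets $K_n=K(N_n,\delta_n)$ inductively, and write $V_n,\gamma_n,T_n$ for the associated quantities. Let $R_1=1$. Given $R_1,\dots,R_n$ and $K_1,\dots,K_{n-1}$, let $c_n$ be the hyperbolic distance from $0$ to $R_n/2$ in $\{|w|<R_n\}\setminus\bigcup_{j<n}R_jK_j$. Choose $R_{n+1}$ with
\begin{equation}\label{radii}
\log R_{n+1}\ge n\,(c_n+\log R_n+10).
\end{equation}
If $n$ is of Bergman type, put
\[
\delta_n=R_{n+1}^{-\kappa_n/2},\qquad N_n=\lfloor R_{n+1}^{\kappa_n\theta_n}\rfloor.
\]
Then $N_n\delta_n\le1$, because $\theta_n\le1/2$. By \eqref{V2} and Lemma \ref{L1}(a),
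\begin{equation}\label{typeB}
\gamma_n\le R_{n+1}^{-\kappa_n(1-\theta_n)}\le R_{n+1}^{-p},\qquad e^{-T_n}\le R_{n+1}^{-\kappa_n}.
\end{equation}
If $n$ is of Hardy type, choose first $N_n$, by Lemma \ref{L1}(b), and then $\delta_n$, so that
\begin{equation}\label{typeH}
\gamma_n=\frac1n\,R_{n+1}^{-p},\qquad e^{-T_n}\le R_{n+1}^{-n}.
\end{equation}
Our domain is
\[
D=\C\setminus\bigcup_{n\ge1}R_nK_n.
\]
Each finite boundary point lies on a nondegenerate arc and is therefore regular. By \eqref{V1}, the Green function of $D$ with pole at $0$ is at most $3\gamma_n$ for $|w|\ge2R_n$. By \eqref{typeH} it tends to $0$ at $\infty$, so $\infty$ is regular too. Let $f=f_D$ with $f(0)=0$.

\medskip
\noindent\textit{Step 1: lower bounds.} Let $Q_n=\{z\in\D:|f(z)|\ge eR_n\}$. The positive harmonic function $V_n(f/R_n)$ has mean $\gamma_n$ on every circle $|z|=r$ and is at least $1$ on $Q_n$. So $Q_n$ meets each such circle in angular measure at most $2\pi\gamma_n$. Moreover, $1-|z|\le2e^{-T_n}$ on $Q_n$. For $t>0$ we have $|f|^t\le e^t+\sum_n(eR_{n+1})^t\mathbf 1_{Q_n}$, whence
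\begin{align*}
\int_0^{2\pi}|f(re^{i\vartheta})|^t\,d\vartheta&\le C+C\sum_nR_{n+1}^t\gamma_n,\\
\int_\D|f|^t(1-|z|)^\alpha\,dA&\le C+C\sum_nR_{n+1}^t\gamma_ne^{-(\alpha+1)T_n}.
\end{align*}
By \eqref{radii}, \eqref{typeB}, and \eqref{typeH}, the first series converges for $t<p$, and the second for $t<\inf_{\mathcal L}\kappa(\alpha+2-\theta)$. This gives the lower bounds for $h(D)$ and $b_\alpha(D)$.

\medskip
\noindent\textit{Step 2: $h(D)\le p$.} Suppose $f\in H^t$. The least harmonic majorant of $|f|^t$ is invariant under covering transformations, so $|w|^t$ has a harmonic majorant $U$ in $D$. For $n\ge3$ of Hardy type, consider the harmonic function
\[
u(w)=V_n(w/R_n)+\frac{\gamma_n}3\log\frac{|w|}{R_n}
\]
on $\{R_{n-1}<|w|<R_{n+1}\}\setminus R_nK_n\subset D$. It vanishes on $R_nK_n$. By \eqref{V1} and \eqref{radii}, it is negative on $|w|=R_{n-1}$, it is at most $2\log R_{n+1}$ on $|w|=R_{n+1}$, and $u(R_n/2)\ge\gamma_n/10$. The maximum principle and \eqref{harnack} give
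\[
\frac{R_{n+1}^t\,\gamma_n}{20\log R_{n+1}}\le U(R_n/2)\le e^{c_n}U(0)\le R_{n+1}^{1/n}\,U(0).
\]
Since $\gamma_n=R_{n+1}^{-p+o(1)}$, we conclude that $t\le p$.

\medskip
\noindent\textit{Step 3: the upper bound for $b_\alpha(D)$.} Fix a pair $(\kappa,\theta)$ from the dense subset, and let $n\to\infty$ through the indices attached to it. For $0\le j<N_n$, put $\omega_j=e^{2\pi ij/N_n}$ and join $0$ to $w_n=R_{n+1}/2$ as follows. Go to $R_n/2$ along a path, independent of $j$, of hyperbolic length at most $c_n$. Continue counterclockwise along a circle to $R_n\omega_j/2$, radially through the gap to $2R_n\omega_j$, clockwise along a circle to $2R_n$, and along the real axis to $w_n$. Any two of these paths form a loop which winds around a point of $R_nK_n$. So they are pairwise non-homotopic in $D$.

We estimate their lengths. The two circular arcs and the segment $R_n\omega_j[1-\delta_n,1+\delta_n]$ have bounded length, since $\lambda_D\le2/\dist(\cdot,\partial D)$. The disks with diameters $R_n\omega_j[\frac14,1]$ and $R_n\omega_j[1,4]$ lie in $D$. Hence each of the other two parts of the radial segment has length at most $\log(1/\delta_n)+C$. Comparison with the annulus $R_n<|w|<R_{n+1}$ shows that $[2R_n,w_n]$ has length $O(\log\log R_{n+1})$. So all the paths have length at most
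\[
L_n=(\kappa+o(1))\log R_{n+1}.
\]
Their lifts starting at $0$ end at $N_n$ distinct preimages of $w_n$.

The disk $B_n=\{|w-w_n|<R_{n+1}/4\}$ has bounded hyperbolic diameter in $D$. Apply Theorem \ref{B} to the complement of one point of $K_1$ and one point of $R_{n+1}K_{n+1}$. It gives $\lambda_D\ge c/R_{n+1}$ on $B_n$, so $B_n$ has hyperbolic area at least $c$. Thus $f^{-1}(B_n)$ has $N_n$ distinct components, each of hyperbolic area at least $c$, on which $1-|z|\ge ce^{-L_n}$. Therefore
\[
\int_\D|f|^t(1-|z|)^\alpha\,dA\ge c\,R_{n+1}^tN_ne^{-(\alpha+2)L_n}=R_{n+1}^{\,t-\kappa(\alpha+2-\theta)+o(1)}.
\]
It follows that $b_\alpha(D)\le\kappa(\alpha+2-\theta)$, and the formula for $b_\alpha(D)$ is proved. Finally, Theorem \ref{A}(a) gives $b(D)=\sup_\alpha b_\alpha(D)/(\alpha+2)=\inf_{\mathcal L}\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity is \eqref{known}. If $p=\infty$, take $D=\D$. Otherwise apply Theorem \ref{T2}, with $\mathcal L=\{(q,0)\}$ if $0<q<\infty$, with $\mathcal L=\emptyset$ if $q=\infty$, and with $\mathcal L=(0,1)\times\{0\}$ if $q=0$.
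\end{proof}

\section{Proofs of Theorems \ref{T3}, \ref{T4}}

Let $X$ be a finitely punctured sphere with $0$ and $\infty$ among its punctures. Put
\[
d=\rho_X(H_0,H_\infty),\qquad\varphi=\varphi_{0\infty},\qquad\mu=s(s-1).
\]
For $Y>1$, let $X_Y$ be $X$ with the parts $\{y>Y\}$ of $H_0$ and $H_\infty$ removed; the other cusps are kept. The core of the argument is the following estimate, whose constant does not depend on $X$.

\begin{proposition}\label{P}
We have $\varphi\le C(s)\,e^{-\sigma d}$ in each of these cases:\\
{\rm(a)} $s>1$ and $\sigma=\sqrt{s(s-1)}$;\\
{\rm(b)} $\sigma=s-\frac12\ge\sqrt{20}$.
\end{proposition}

Part (a) is an instance of Agmon's method \cite{Ag}. Since $(s-\frac12)^2=\mu+\frac14$, part (b) requires us to recover the spectral gap $\frac14$ of the hyperbolic plane, which $X$ does not have. The next lemma supplies it, at the cost of a potential that vanishes on the edges of a triangulation.

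\begin{lemma}\label{L2}
Let $\tau$ be the distance to the union of the edges of an ideal triangulation of $X$. If $Y$ is large enough, then every real $v\in C^1(X)$ with $v,|\nabla v|\in L^2(X_Y)$ satisfies
\[
\int_{X_Y}\bigl(|\nabla v|^2+20\,v^2\tanh^2\tau\bigr)\ge\frac14\int_{X_Y}v^2.
\]
\end{lemma}

\begin{proof}
The axes of symmetry cut each ideal triangle into six copies of
\[
F=\{z=x+iy:\ 0\le x\le\tfrac12,\ y>0,\ |z|\ge1\}.
\]
On $F$, $\tau$ is the distance to the imaginary axis, so $\tanh\tau=x/|z|$. For large $Y$, the set $X_Y$ meets each copy in $F$ or in a set $F_M=F\cap\{y\le M\}$ with $M\ge2$. It suffices to prove the inequality on $F_M$, since we may then let $M\to\infty$.

In the rest of this proof, all operators are Euclidean. Consider the vector field
\[
W=\Bigl(\frac{5x(1-4x^2)}{4y^4},\ -\frac1{2y}+\frac1{2y|z|^2}\Bigr).
\]
Its outward normal component is nonpositive on $\partial F_M$. Expanding $\int|\nabla v+vW|^2\ge0$ and applying the divergence theorem, we get
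\[
\int_{F_M}|\nabla v|^2\,dx\,dy\ge\int_{F_M}(\dv W-|W|^2)\,v^2\,dx\,dy.
\]
A direct calculation gives
\begin{multline*}
y^4\Bigl(\dv W-|W|^2+\frac{20x^2}{y^2|z|^2}-\frac1{4y^2}\Bigr)\\
=\frac54-15x^2-\frac{25x^2(1-4x^2)^2}{16y^4}-\frac{y^4}{|z|^4}-\frac{y^2}{4|z|^4}+\frac{20x^2y^2}{|z|^2}.
\end{multline*}
On $F$ we have $y^4\ge9/16$, $\max\{y^2,y^4\}\le|z|^4$, and $y^2/|z|^2\ge1-x^2$. So the right-hand side is at least
\[
5x^2(1-4x^2)-\frac{25}9x^2(1-4x^2)^2\ge0.
\]
The Dirichlet integral is conformally invariant and the hyperbolic area element is $y^{-2}dx\,dy$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}{\rm(a)}]
Let $u=E_\infty$. We apply the divergence theorem twice on $X\setminus H_\infty$; by Theorem \ref{C}, the other cusps contribute no boundary terms. First,
\[
0<\mu\int_{X\setminus H_\infty}u=s-(s-1)\varphi_{\infty\infty}.
\]
So the mean $1+\varphi_{\infty\infty}$ of $u$ on the horocycle $\partial H_\infty$ is at most $C(s)$. This horocycle has length $1$, and \eqref{grad} gives $u+|\nabla u|\le C(s)$ on it.

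Next, let $k=\min\{\rho_X(\cdot,H_\infty),d\}$. Since $|\nabla k|\le1$ and $\sigma^2=\mu$,
\[
\dv(e^{2\sigma k}u\nabla u)=e^{2\sigma k}\bigl(|\nabla u|^2+\sigma^2u^2+2\sigma u\langle\nabla u,\nabla k\rangle\bigr)\ge0
\]
almost everywhere. On $H_0$, where $k=d$, this expression is at least $\mu e^{2\sigma d}u^2$. Integrating, and using the Cauchy--Schwarz inequality on each horocycle of $H_0$, we obtain
\[
C(s)\ge\mu e^{2\sigma d}\int_{H_0}u^2\ge\mu e^{2\sigma d}\varphi^2\int_1^\infty y^{-2s}\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}{\rm(b)}]
Define $v>0$ and $\psi$ by $E_\infty=ve^\psi$ and $E_0=ve^{-\psi}$. The two eigenvalue equations become
\begin{equation}\label{system}
\Delta v+v|\nabla\psi|^2=\mu v,\qquad\dv(v^2\nabla\psi)=0.
\end{equation}
By Theorem \ref{C}, in $H_\infty$ we have
\begin{equation}\label{asym}
v^2=\varphi y(1+\varepsilon_1),\qquad\psi=\sigma\log y-\tfrac12\log\varphi+\varepsilon_2,
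\end{equation}
where $|\varepsilon_j|+|\nabla\varepsilon_j|=O(y^{-2\sigma})$. The same holds in $H_0$ with $-\psi$ in place of $\psi$. In every other cusp, $v$ and $|\nabla v|$ are $O(y^{1-s})$, and $\nabla\psi$ decays exponentially. Hence the flux of $v^2\nabla\psi$ into a cusp equals $\sigma\varphi$ at $\infty$, equals $-\sigma\varphi$ at $0$, and vanishes at the other punctures.

\medskip
\noindent\textit{Step 1: two identities.} Multiply the second equation in \eqref{system} by $\psi$ and the first by $v$, and integrate over $X_Y$. By \eqref{asym}, as $Y\to\infty$ with $X$ fixed,
\begin{gather}
I(Y):=\int_{X_Y}v^2|\nabla\psi|^2=\sigma\varphi\,(2\sigma\log Y-\log\varphi)+o(1),\label{id1}\\
\int_{X_Y}\bigl(|\nabla v|^2+\mu v^2\bigr)=I(Y)+\varphi+o(1).\label{id2}
\end{gather}

\medskip
\noindent\textit{Step 2: the flow lines.} The form $v^2\,{*d\psi}$ is closed, and its periods around the punctures are $\pm\sigma\varphi$ and $0$. These loops generate the homology of $X$, so the form is the differential of a smooth map
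\[
\Theta:X\to\R/\sigma\varphi\Z,\qquad|\nabla\Theta|=v^2|\nabla\psi|.
\]
This map has a limit at each puncture other than $0$ and $\infty$. By \eqref{asym}, it maps every sufficiently high horocycle in $H_0$ or $H_\infty$ diffeomorphically onto the circle.

Let $t$ be a regular value of $\Theta$ different from those finitely many limits. By Sard's theorem, almost every $t$ qualifies. The one-dimensional manifold $\Theta^{-1}(t)$ has exactly two ends, one at $0$ and one at $\infty$. So it contains a simple arc $\Gamma_t$ from $0$ to $\infty$, which crosses each high horocycle of these two cusps once.

Each lift of $\Gamma_t$ to the hyperbolic plane joins two distinct parabolic fixed points. Replace it by the geodesic with the same endpoints. Distinct lifts of the arcs $\Gamma_t$, for the same or different $t$, are disjoint, so their pairs of endpoints do not separate each other. The corresponding geodesics are therefore equal or disjoint. They project to pairwise disjoint simple geodesics of $X$ from $0$ to $\infty$. Extend this family to an ideal triangulation, and let $\tau$ be as in Lemma \ref{L2}.

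\medskip
\noindent\textit{Step 3: a length--area estimate.} Let $Y$ be large. Lift $\Gamma_t$, and project the lift orthogonally onto the geodesic $\ell$ with the same endpoints. The differential of this projection has norm $\sech\dist(\cdot,\ell)$. This is at most $\sech\tau$, because $\ell$ is a lift of an edge. The lift of $\Gamma_t\cap X_Y$ joins two horodisks based at the endpoints of $\ell$, which are at distance at least $d+2\log Y$. The projection maps each of these horodisks into itself. Consequently,
\[
\int_{\Gamma_t\cap X_Y}\sech\tau\ge d+2\log Y.
\]
Integrating in $t$, we get from the coarea formula
\begin{equation}\label{length}
\int_{X_Y}v^2|\nabla\psi|\sech\tau\ge\sigma\varphi\,(d+2\log Y).
\end{equation}

\medskip
\noindent\textit{Step 4: conclusion.} Since $\sigma^2=\mu+\frac14\ge20$, Lemma \ref{L2} and \eqref{id2} yield
\[
\sigma^2\int_{X_Y}v^2\sech^2\tau\le\int_{X_Y}\bigl(|\nabla v|^2+\mu v^2\bigr)=I(Y)+\varphi+o(1).
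\]
Combine this with \eqref{length} and $2\sigma|\nabla\psi|\sech\tau\le|\nabla\psi|^2+\sigma^2\sech^2\tau$. We obtain
\[
2\sigma^2\varphi\,(d+2\log Y)\le2I(Y)+\varphi+o(1).
\]
When \eqref{id1} is substituted, the terms in $\log Y$ cancel. What remains is $\log\varphi\le-\sigma d+1/(2\sigma)$.
\end{proof}

To apply Proposition \ref{P}, we approximate a domain by punctured spheres. Put $w_0=e^{-7}$.

\begin{lemma}\label{L3}
Let $D$ be an unbounded domain with $\D\subset D$ and $1\notin D$, and let $0<q<b(D)$. For every sufficiently large $R$, there is a finitely punctured sphere $X\supset D\setminus\{0\}$, with $0,1,\infty$ among its punctures, such that
\[
d\ge q\log R,\qquad\{|w|>e^{2\pi}R\}\subset H_\infty,\qquad\rho_X(w_0,\partial H_0)\le C.
\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $q<q_1<q_2<b(D)$, and let $S=\{0\}\cup(\{|w|\le R\}\setminus D)$. We claim that, for large $R$, every holomorphic $g:\D\to\C\setminus S$ with $g(0)=w_0$ satisfies
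\begin{equation}\label{claim}
\rho_\D(0,\zeta)>q_1\log R\quad\text{whenever }|g(\zeta)|=R.
\end{equation}
We may assume that $\zeta=r\in(0,1)$ and that $|g|<R$ for $|z|<r$. Then $z\mapsto g(rz)$ maps $\D$ into $D$. Choose $\eta\in(0,1)$ with $e^{2\eta/c_0}q_1<q_2$, and put $t=1-\eta(1-r)$, so that $\rho_\D(rt,r)\le2\eta$. By \eqref{schottky} and \eqref{growth},
\[
\log R\le e^{2\eta/c_0}\bigl(1+\log^+|g(rt)|\bigr)\le C+\frac{e^{2\eta/c_0}}{q_2}\log\frac1{1-r},
\]
with $C$ independent of $g$ and $R$. This proves \eqref{claim}.

Take increasing finite sets $S_k\subset S$ that contain $0$ and $1$ and have dense union in $S$. For some $k$, the surface $X=\C\setminus S_k$ satisfies
\begin{equation}\label{far}
\rho_X(w_0,\{w\in X:|w|=R\})\ge q_1\log R.
\end{equation}
Otherwise, by Montel's theorem, a subsequence of the covering maps sending $0$ to $w_0$ would converge to a function $g$ with $|g(\zeta)|=R$ and $\rho_\D(0,\zeta)\le q_1\log R$ for some $\zeta$. This $g$ would be nonconstant, and would omit $S$ by Hurwitz's theorem and the open mapping theorem. That contradicts \eqref{claim}.

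It remains to locate the cusps. For $a\in\{0,\infty\}$, let $\pi_a:\D\setminus\{0\}\to X$ be the covering map associated with the cusp $a$, in the variable $\xi=e^{2\pi i(x+iy)}$. It extends by $\pi_a(0)=a$, and maps $\{|\xi|<e^{-2\pi}\}$ univalently onto $H_a\cup\{a\}$. The punctured disks $\{0<|w|<1\}$ and $\{|w|>R\}$ lie in $X$, and their inclusions lift through $\pi_0$ and $\pi_\infty$. The Schwarz lemma then gives
\[
\{0<|w|<e^{-2\pi}\}\subset H_0,\qquad\{|w|>e^{2\pi}R\}\subset H_\infty.
\]
Both $\pi_0$ and $1/\pi_\infty$ vanish at $0$ and omit $1$. By Koebe's theorems, for $y\ge2$ we have $|w|\le Ce^{-2\pi y}$ in $H_0$ and $|w|\ge ce^{2\pi y}$ in $H_\infty$, with absolute constants.

Thus $w_0$ lies in $H_0$ at bounded height, which gives the third assertion. Also, every point of $\partial H_\infty$ is within distance $\log\log R+C$ of $\{|w|\ge R\}$. As $\partial H_0$ has length $1$, \eqref{far} yields $q_1\log R\le d+\log\log R+C$. So $d\ge q\log R$ for large $R$.
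\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $D$ is bounded, then $b_\alpha(D)=\infty$. If $b(D)=0$, which includes the non-hyperbolic case \cite[Lemma 2.2]{Krf}, there is nothing to prove by \eqref{known}. So assume that $D$ is unbounded and hyperbolic with $b(D)>0$. After an affine map, $\D\subset D$ and $1\notin D$. Let $f=f_D$ with $f(0)=0$, and let $0<q<b(D)$.

Suppose that $p=0$ or $0<p<h(D)$. By \eqref{growth}, the means of $|f|^{p+t}$ on $|z|=r$ are $O((1-r)^{-t/q})$. So $f\in A^{p+t}_\alpha$ for $0<t<(\alpha+1)q$, which proves (a).

For (b) and (c), fix $1<s<s'<\alpha+2$ and an exponent $\sigma$ for which Proposition \ref{P} holds. Put $\mu'=s'(s'-1)$. Constants below do not depend on $R$. For large $R$, take $X$ from Lemma \ref{L3} and let $E=E_\infty$. The mean of $E$ on $\partial H_0$ is $\varphi$. By \eqref{grad}, Proposition \ref{P}, and Lemma \ref{L3},
\begin{equation}\label{small}
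E(w_0)\le CR^{-\sigma q},\qquad E(w)\ge1\ \text{ for }|w|>e^{2\pi}R.
\end{equation}

Since $D\setminus\{0\}\subset X$, inequality \eqref{puncture} gives
\[
\Delta_DE=\mu\,(\lambda_X/\lambda_D)^2E\le\mu'E
\]
outside a compact hyperbolic disk $B\subset D$ centered at $0$, which does not depend on $R$. Fix a smooth function $\chi:D\to[0,1]$ that vanishes near $B$ and equals $1$ outside a compact subset of $D$. The support of $\nabla\chi$ is a fixed compact subset of $D\setminus\{0\}$. By \eqref{grad}, \eqref{small}, and $\lambda_X\le\lambda_{D\setminus\{0\}}$, the function $E$ and its Euclidean gradient are $O(R^{-\sigma q})$ on it. Hence, for a large constant $M$, the smooth positive function
\[
U=\chi E+MR^{-\sigma q}
\]
satisfies $\Delta_DU\le\mu'U$ throughout $D$. Moreover, $U(0)=MR^{-\sigma q}$, and $U\ge1$ on $D\cap\{|w|>e^{2\pi}R\}$ for large $R$.

Let $m(r)$ be the mean of $U\circ f$ on $|z|=r$, so that $(rm')'\le\mu'r\lambda_\D^2m$. Let $\Phi(r)$ be the mean of $\bigl((1-|z|^2)/|1-z|^2\bigr)^{s'}$ on the same circle. Then
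\[
(r\Phi')'=\mu'r\lambda_\D^2\Phi,\qquad\Phi(0)=1,\qquad\Phi(r)\le C(1-r)^{1-s'}.
\]
It follows that $r(m'\Phi-m\Phi')\le0$, and so $m\le m(0)\Phi$. Therefore
\[
\bigl|\{\vartheta:|f(re^{i\vartheta})|>e^{2\pi}R\}\bigr|\le CR^{-\sigma q}(1-r)^{1-s'}
\]
for all $r<1$ and all large $R$. For $0<p<\sigma q$, integration in $R$ shows that the means of $|f|^p$ are $O((1-r)^{1-s'})$. Since $s'<\alpha+2$, we get $f\in A^p_\alpha$.

Thus $b_\alpha(D)\ge\sigma q$. Now let $q\to b(D)$ and $s\to\alpha+2$. Proposition \ref{P}(a) gives (b). If $\alpha\ge3$, then $\alpha+\frac32>\sqrt{20}$, and Proposition \ref{P}(b) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Necessity follows from \eqref{known} and Theorem \ref{T4}. Conversely, let $\alpha>-1$ and assume \eqref{range}. If $0<q<\infty$, put $\theta=\alpha+2-\beta/q$. Then \eqref{range} says precisely that $0\le\theta\le\frac12$ and $p\le q(1-\theta)$, and we apply Theorem \ref{T2} with $\mathcal L=\{(q,\theta)\}$. If $q=0$ or $q=\infty$, then $\beta=q\ge p$. In these cases the domain from Theorem \ref{T1} works, by \eqref{known} and Theorem \ref{T4}(a).
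\end{proof}

\section{Weights close to $-1$}

We finish by showing that some restriction on $\alpha$ is needed in Theorems \ref{T3} and \ref{T4}(c). We use one of the domains studied in \cite{CZRP},
\[
D=\C\setminus\bigl(\{0\}\cup\{-2^n:n\in\Z\}\bigr).
\]
It omits a sequence whose moduli increase to infinity with bounded ratios, so $b(D)>0$ by \cite[Theorem 1.2]{BK}.

\begin{proposition}
For this domain and every $\alpha>-1$,
\[
b_\alpha(D)\le\sqrt{(\alpha+1)(\alpha+2)/\log2}.
\]
In particular, $b_\alpha(D)<(\alpha+\frac32)\,b(D)$ for $\alpha$ close to $-1$.
\end{proposition}

\begin{proof}
Suppose that $f=f_D\in A^p_\alpha$, and put $s=\alpha+2$ and $\mu=s(s-1)$. The operator $\mu-\Delta_\D$ has a positive fundamental solution $G_s(z,\zeta)$. It depends only on $\rho=\rho_\D(z,\zeta)$, has a logarithmic singularity at $\rho=0$, and is $O(e^{-s\rho})$ as $\rho\to\infty$; see \cite[Chapter 1]{Iw}. Therefore
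\[
U(z)=\int_\D G_s(z,\zeta)\,|f(\zeta)|^p\,\lambda_\D(\zeta)^2\,dA(\zeta)
\]
is finite, smooth, and positive, and $\Delta_\D U\le\mu U$. This function descends to $D$. Since $w\mapsto2w$ lifts to an automorphism of $\D$, we have $U(2w)=2^pU(w)$ on $D$.

Let $k=\log U$. Its gradient is well defined on the once punctured torus $\Sigma=D/(w\sim2w)$, which has hyperbolic area $2\pi$, and there $\Delta k+|\nabla k|^2\le\mu$. Take compactly supported cutoff functions $\eta\uparrow1$ on $\Sigma$ whose Dirichlet integrals tend to $0$. Integration by parts gives
\[
\int_\Sigma\eta^2|\nabla k|^2\le2\pi\mu+2\int_\Sigma\eta\,|\nabla\eta|\,|\nabla k|,
\]
and hence $\int_\Sigma|\nabla k|^2\le2\pi\mu$.

On the other hand, $k$ increases by $p\log2$ along each segment $[e^{i\vartheta},2e^{i\vartheta}]$ with $|\vartheta|<\pi$. By conformal invariance and the Cauchy--Schwarz inequality, $\int_\Sigma|\nabla k|^2\ge2\pi p^2\log2$. So $p^2\le\mu/\log2$.
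\end{proof}

\end{document}
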